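\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Sharp vanishing results for the integral homology of covers of toric arrangement complements and very affine varieties}
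\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the complement of an essential toric arrangement in $(\C^*)^n$ or, more generally, a smooth very affine variety of dimension $n$. We prove an integral and quantitative form of the vanishing of its $\ell^2$-Betti numbers. If a cover $Y\to X$ of degree $d$ unwinds certain tori at least $m$ times in every direction, then for $i<n$ the group $H_i(Y;\Z)$ has $O(d/m^{n-i})$ generators, and the logarithm of the order of its torsion is $O(d\log m/m^{n-i})$. The exponent $n-i$ is optimal. Along residual chains, therefore, homology growth over every field is concentrated in degree $n$, and torsion growth vanishes in all degrees. We also build every toric arrangement complement from products of tori and disks, indexed by the layers. This gives a cohomology bound for all local systems, a nonresonance criterion involving only the one-dimensional layers, and an explicit filtration of the cohomology with group ring coefficients.
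\smallskip

\noindent
\textbf{AMS classification numbers}. Primary: 32S22. Secondary: 14F45, 20J05, 52C35, 55N25, 57M10.
\end{abstract}

\section{Introduction}

A \emph{toric arrangement} is a finite set of translated codimension one subtori of $(\C^*)^n$. Its complement $\cR$ is a \emph{very affine} variety, that is, a closed subvariety of some complex torus. De Concini and Procesi \cite{DCP} studied the cohomology of $\cR$. D'Antonio and Delucchi \cite{dAD} proved that $\cR$ has a minimal cell structure when the arrangement is complexified; see also Saini \cite{Sa}.

Davis and Settepanella \cite{DaS} stated that, for an essential arrangement, the cohomology of $\cR$ is concentrated in degree $n$ for three kinds of coefficients: generic rank one systems, the von Neumann algebra of $\pi=\pi_1(\cR)$, and $\Z\pi$. Denham and Suciu \cite{DeS} report a gap in the argument (see also Davis \cite{Da}), and they prove all three vanishing statements for complements of hypersurface arrangements with Stein strata. Liu, Maxim and Wang proved the $\ell^2$ statement for all smooth very affine varieties \cite{LMW1} and extended the group ring statement to perverse sheaves \cite{LMW2}.

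By L\"uck's approximation theorem, the $\ell^2$ statement controls rational Betti numbers along residual chains of finite covers. It gives no rate, and it says nothing about characteristic $p$ or torsion, where the behavior can really be different \cite{AOS}. Fisher, Hughes and Leary \cite[Thm.~3.21]{FHL} computed the growth over any field for affine hyperplane complements with residually finite fundamental group. Li and Liu \cite{LL} studied abelian covers of quasi-projective varieties. Ab\'ert, Bergeron, Fr\k{a}czyk and Gaboriau \cite{ABFG} proved that torsion growth vanishes in a range of degrees for many arithmetic, Artin and mapping class groups. We know of no earlier result on torsion growth along residual chains for general toric arrangement complements or very affine varieties.

In this paper we bound the integral homology of the finite covers of any smooth very affine variety $X$ of dimension $n$. Theorem~\ref{t:main} says that for a cover $Y$ of degree $d$, for $i<n$ and for every $m\ge2$,
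\begin{align*}
\#\{\text{generators needed for }H_i(Y;\Z)\}&\le Cd\,(\eps+m^{i-n}),\\
\log|\tors H_i(Y;\Z)|&\le Cd\,(\eps+m^{i-n})\log m .
\end{align*}
Here $C$ does not depend on $Y$ or $m$, and $\eps$ is the proportion of sheets on which one of finitely many tori fails to unwind $m$ times. The cover need not be regular or abelian, and $X$ need not be aspherical. The exponent is optimal in every degree, and for every essential toric arrangement (Remark~\ref{r:sharp}). With exponent $-1$ the bounds hold for all smooth affine varieties. Corollary~\ref{c:growth} determines the homology growth in all characteristics and the torsion growth in all degrees.

For toric arrangements we also prove a structure theorem (Theorem~\ref{t:cells}). The complement is built from pieces $(S^1)^{\dim G}\times D^{n-\dim G}$, and the number of pieces for a layer $G$ is given by the M\"obius function. In particular every toric arrangement complement is minimal, as asked in \cite{DaS}. Theorem~\ref{t:local} deduces refinements of the results on rank one and group ring coefficients. The nonresonance criteria of \cite{DaS,DeS} require nontrivial monodromy around every hypertorus. Ours does not, and it can be reduced to one condition for each direction of a one-dimensional layer. It is analogous to the conditions at infinity for hyperplane arrangements of Cohen, Dimca and Orlik \cite{CDO}; see also Xie \cite{Xie}.

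Both main arguments apply Morse theory to the distance from a point in logarithmic coordinates. For arrangements this is a Morse--Bott version of the method of Goresky and MacPherson \cite[Part III]{GM}, which Cohen and Orlik \cite{CO} used to prove minimality. For very affine varieties we combine the Levi form argument of Andreotti and Frankel \cite{AF} with nonproper Morse theory, which \cite{LMW1} applied to a single logarithmic form. Using $k$ forms at once is what produces the exponent $k$. Torsion is estimated by a chain level variant of the effective rebuilding of \cite{ABFG}; compare \cite{OS,LLMSU}.

Section~\ref{s:arr} fixes notation and defines the tori that occur in the statements. Section~\ref{s:toral} introduces complexes built from tori, and Section~\ref{s:covers} estimates the homology of their covers. The main theorems are stated and proved in Section~\ref{s:morse}.

\section{Toric arrangements and affine varieties}\label{s:arr}

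\paragraph{Central arrangements}
We use the following form of the affine Lefschetz theorem; see Dimca--Papadima \cite{DP} and Randell \cite{Ra}.

\begin{lemma}\label{l:central}
Let $M$ be the complement of an essential central hyperplane arrangement in $\C^l$, $l\ge1$. For every linear form $\ell$ outside a proper algebraic subset of the dual space, $M$ is obtained up to homotopy from $M\cap\{\ell=-1\}$ by attaching $b_l(M)$ cells of dimension $l$.
\end{lemma}

\paragraph{Toric arrangements}
Let $T=(\C^*)^n$, $n\ge 1$. A \emph{hypertorus} is a set $H=\{\chi_H=a_H\}$, where $\chi_H$ is a primitive character and $a_H\in\C^*$. Fix a finite set of hypertori, with complement $\cR$. It is \emph{essential} if the $\chi_H$ span a lattice of rank $n$. A \emph{layer} is a connected component of an intersection of hypertori, and $T$ counts as a layer. Put $\rk G=n-\dim G$.

The hypertori containing a layer $G$ induce an essential central arrangement in its normal space. Let $M_G$ be the complement of that arrangement and put $\mu_G=b_{\rk G}(M_G)\ge1$. This is the absolute value of the M\"obius function of the poset of layers at $G$. By \cite{DCP},
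\begin{equation}\label{e:betti}
b_i(\cR)=\sum_G\mu_G\binom{\dim G}{i-\rk G}.
\end{equation}

\paragraph{The subgroups $P_G$}
Let $\Log:T\to\R^n$ be the map $t\mapsto(\log|t_1|,\dots,\log|t_n|)$, and give $\R^n$ its standard inner product. The set $\Log G$ is an affine subspace. Let $L_G$ be its direction and $K_G=\exp(\sqrt{-1}\,L_G)$ the corresponding compact subtorus of $T$. We regard $M_G$ as a subset of $L_G^\perp\otimes\C$.

Choose $c\in\R^n$. Let $x_G$ be the point of $\Log G$ nearest to $c$, and put $r_G=|x_G-c|$. We require that
\begin{enumerate}[\upshape(i)]
\item $r_G=r_{G'}$ only if $\Log G=\Log G'$;
\item for $G\ne T$, the complex linear form $\ell_G(z)=\langle x_G-c,z\rangle$ on $L_G^\perp\otimes\C$ satisfies the conclusion of Lemma~\ref{l:central} for $M_G$.
\end{enumerate}
Both conditions hold for $c$ outside a proper algebraic subset. Indeed, the squared distances to distinct affine subspaces are distinct polynomials, and $c\mapsto x_G-c$ is an affine surjection onto $L_G^\perp$.

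The set $C_G=G\cap\Log^{-1}(x_G)$ is a $K_G$-orbit. Any hypertorus that meets $C_G$ contains $G$. Otherwise there would be a layer $G'\subsetneq G$ with $x_G\in\Log G'$, contradicting (i). Choose $p_G\in C_G$ and a small open ball $B$ about $0$ in $L_G\oplus(L_G^\perp\otimes\C)$. The map $(\kappa,y,z)\mapsto\kappa\exp(y+z)p_G$ identifies $K_G\times B$ with a tubular neighborhood $O_G$ of $C_G$, and
\begin{equation}\label{e:tube}
O_G\cap\cR=K_G\times\bigl(B\cap(L_G\times M_G)\bigr).
\end{equation}
The second factor is connected. So the $K_G$-orbits in $O_G\cap\cR$ determine, up to conjugacy, a homomorphism $\pi_1(K_G)\to\pi_1(\cR)$. It is injective, because its composition with $\pi_1(\cR)\to\pi_1(T)$ is injective. Denote its image by $P_G$, and fix an isomorphism $P_G\cong\Z^{\dim G}$. When $\dim G=1$, let $\gamma_G$ be a generator of $P_G$.

\begin{lemma}\label{l:nest}
If the arrangement is essential and $\dim G\ge1$, then $P_G$ contains a conjugate of $P_{G'}$ for some one-dimensional layer $G'$.
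\end{lemma}

\begin{proof}
By induction it suffices to find, when $\dim G\ge2$, such a layer $G'$ of dimension $\dim G-1$. Since the arrangement is essential, $G$ contains layers of that dimension. Choose one, $G'$, with $\Log G'$ as near as possible to $x_G$. The orthogonal projection of $x_G$ to $\Log G'$ is $x_{G'}$.

For $0\le s\le1$, consider the $K_{G'}$-orbit $C_s=\exp(s(x_G-x_{G'}))\,C_{G'}\subset G$. Then $C_0=C_{G'}$ and $C_1\subset C_G$. By the choice of $G'$, for $s>0$ the orbit $C_s$ meets only hypertori containing $G$. Take $s_0>0$ with $C_{s_0}\subset O_{G'}$, and translate the family $(C_s)_{s_0\le s\le1}$ by $\exp z$ for a small $z\in M_G$. The result is a homotopy in $\cR$ from a $K_{G'}$-orbit in $O_{G'}\cap\cR$ to one in $O_G\cap\cR$.
\end{proof}

\paragraph{Affine varieties}
Let $X$ be a smooth connected complex affine variety of dimension $n\ge1$. Fix a smooth compactification $\ol X$ whose boundary $D=\bigcup D_j$ is a simple normal crossing divisor. For $x\in\ol X$ put $I(x)=\{j\mid x\in D_j\}$. A meridian of $D_j$ defines a homomorphism $\Z\to\pi_1(X)$, up to conjugacy. Let $\cP_1$ be the finite family of these homomorphisms.

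Suppose in addition that there is a finite morphism $t:X\to(\C^*)^N$. This is the case when $X$ is very affine. For example, $\cR$ is embedded as a closed subvariety of a torus by the coordinates and the functions $\chi_H-a_H$. Let $u_j\in\Z^N$ be the vector of orders of $t$ along $D_j$, and let $V_x\subset\R^N$ be the span of the $u_j$ with $j\in I(x)$. If the $z_j$ are local equations of the $D_j$, then near $x$
\begin{equation}\label{e:log}
\Log t=\sum_{j\in I(x)}\log|z_j|\,u_j+O(1).
\end{equation}
Since $t$ is proper, every $u_j$ is nonzero. As $u_j$ is the image of the meridian in $\pi_1((\C^*)^N)$, all meridians have infinite order.

Let $J$ be a set of $k$ indices for which the $u_j$, $j\in J$, are linearly independent. Near a general point of a component of $\bigcap_{j\in J}D_j$, the $k$ commuting meridians define an injection $\Z^k\to\pi_1(X)$, up to conjugacy. Let $\cP_k$ be the finite family of all these injections. For $k=1$ this agrees with the previous definition.

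\section{Toral complexes and nerves}\label{s:toral}

\begin{definition}
A \emph{toral complex} is a finite CW complex $Z$ with a filtration $\emptyset=Z_0\subset\dots\subset Z_l=Z$, in which $Z_j$ is obtained from $Z_{j-1}$ by attaching $(S^1)^{k_j}\times D^{e_j}$ along a cellular map defined on $(S^1)^{k_j}\times\partial D^{e_j}$. Each torus has its standard cubical cell structure. The attached piece is a \emph{toral cell of type $(k_j,e_j)$}. Given a map from $Z$ to a connected space $X$, the \emph{core} of this toral cell is the homomorphism $\Z^{k_j}\to\pi_1(X)$ induced by $(S^1)^{k_j}\times\{0\}$.
\end{definition}

Attaching maps can always be made cellular without changing the homotopy type. For a $\pi_1(X)$-module $A$, excision gives
\begin{equation}\label{e:rel}
H^i(Z_j,Z_{j-1};A)\cong H^{i-e_j}(\Z^{k_j};A),
\end{equation}
where $\Z^{k_j}$ acts through the core.

Now let $X$ be as in Section~\ref{s:arr}. Put $D^{(1)}=D$. When $t$ is given, put $D^{(k)}=\{x\in\ol X\mid\dim V_x\ge k\}$, a closed subvariety. Triangulate $\ol X$ so that each $D_j$ is a subcomplex and $D^{(k)}$ is a full subcomplex. Let $\ol U_k$ be the union of the open stars of the vertices of $D^{(k)}$. It is an open neighborhood of $D^{(k)}$. Put $U_k=\ol U_k\cap X$.

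\begin{lemma}\label{l:nerve}
$U_k$ is homotopy equivalent to a toral complex all of whose toral cells have types $(k,e)$, $e\ge0$, and cores in $\cP_k$.
\end{lemma}

\begin{proof}
The sets $\st(v)\cap X$, for $v$ a vertex of $D^{(k)}$, cover $U_k$. Their nonempty intersections are the sets $U_\sigma=\st(\sigma)\cap X$, for $\sigma$ a simplex of $D^{(k)}$. By \cite[Prop.~4G.2]{Ha}, $U_k$ is homotopy equivalent to a space obtained by successively attaching the products $U_\sigma\times\sigma$ along $U_\sigma\times\partial\sigma$.

Let $x$ be an interior point of $\sigma$. Shrinking $\st(\sigma)$ radially toward $x$ preserves $D$ and its complement. Shrinking a coordinate polydisk at $x$ does the same, and each of these two systems of neighborhoods is cofinal in the other. Hence $U_\sigma$ is homotopy equivalent to the torus $(S^1)^{I(x)}$ of local meridians.

Choose $J\subset I(x)$ with $k$ elements, such that the $u_j$, $j\in J$, are independent. (For $k=1$ take any element.) The relative cells of $(S^1)^{I(x)-J}\times(\sigma,\partial\sigma)$ divide $(S^1)^{I(x)}\times\sigma$ into toral cells $(S^1)^J\times D^e$, whose cores lie in $\cP_k$.
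\end{proof}

\section{Finite covers}\label{s:covers}

\paragraph{Unwinding}
Let $Y\to X$ be a cover of finite degree $d$, so that $\pi_1(X)$ acts on a fiber with $d$ points. Give each $\Z^k$ the maximum norm. For a homomorphism $p:\Z^k\to\pi_1(X)$, consider the proportion of points of the fiber that are fixed by $p(v)$ for some $v$ with $0<|v|<m$. It depends only on the conjugacy class of $p$. For a finite family $\cP$ of such homomorphisms, let $\eps(Y,\cP,m)$ be the largest of these proportions. Thus $\eps=0$ means that every torus in $\cP$ unwinds at least $m$ times in every direction.

Cellular chain groups have integer coefficients and carry the $\ell^1$ norm. Linear maps carry the operator norm. Throughout, $m\ge2$ is an integer, and $C$ denotes various constants independent of $m$ and of the cover.

\paragraph{Covers of tori}

\begin{lemma}\label{l:torus}
Let $\Lambda\subset\Z^k$ be a subgroup of finite index with no nonzero vector of norm less than $m$. On the cubical chain complex of $\R^k/\Lambda$ there is a map $s$ of degree $1$ such that
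\[
\|s\|\le m^C\qquad\text{and}\qquad\operatorname{rank}(1-\partial s-s\partial)\le C\,[\Z^k:\Lambda]/m^k,
\]
where $C$ depends only on $k$.
\end{lemma}

\begin{proof}
Let $E_*$ be the cubical chain complex of $\R^k$. Let $F_*$ be the complex whose basis in degree $q$ consists of all ordered $(q+1)$-tuples of points of $\Z^k$. Both are free resolutions of $\Z$ over $\Z[\Z^k]$. Fix an equivariant augmentation preserving chain map $u:E_*\to F_*$.

We construct such a map $w:F_*\to E_*$ with $w(\tau)$ supported in the smallest box containing $\tau$. Pushing along the coordinate directions in turn contracts the augmented chain complex of a box onto its least corner. If the sides have length at most $a$, this contraction has norm at most $ka$. Let $w$ be the identity on vertices, and define $w(\tau)$ inductively by applying the contraction to $w(\partial\tau)$. Then $\|w(\tau)\|\le C(1+\diam\tau)^k$. Fix an equivariant homotopy $s_0$ with $1-wu=\partial s_0+s_0\partial$. Since $E_*$ has finitely many orbits of cells, $u$ and $s_0$ have finite norm, and the tuples occurring in the image of $u$ have bounded diameter.

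Let $S\subset\Z^k$ be a maximal $\Lambda$-invariant set whose points are at mutual distance at least $m$. The cubes $x+\{0,\dots,m-1\}^k$, $x\in S$, are disjoint, so $|S/\Lambda|\le[\Z^k:\Lambda]/m^k$. Every $\Lambda$-orbit is $m$-separated. Hence, by maximality, there is a $\Lambda$-equivariant map $\varphi:\Z^k\to S$ that moves each point by less than $m$. The prism operator
\[
\Pi(x_0,\dots,x_q)=-\sum_{a=0}^q(-1)^a(x_0,\dots,x_a,\varphi x_a,\dots,\varphi x_q)
\]
satisfies $1-\varphi_*=\partial\Pi+\Pi\partial$. Put $s=s_0+w\Pi u$. This map is $\Lambda$-equivariant, has norm at most $Cm^k$, and satisfies $1-\partial s-s\partial=w\varphi_*u$.

The image of $\varphi_*u$ lies in the span of the tuples of at most $k+1$ points of $S$ having diameter at most $2m+C$. A ball of that radius contains a bounded number of points of $S$. So there are at most $C|S/\Lambda|$ such tuples modulo $\Lambda$. Passing to the quotient by $\Lambda$ proves the lemma.
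\end{proof}

\paragraph{Covers of toral complexes}

\begin{proposition}\label{p:count}
Let $X$ be a finite connected CW complex and $g:Z\to X$ a map from a toral complex. Suppose that the inclusion of the $i$-skeleton $X^{(i)}$ factors through $g$ up to homotopy. Suppose also that every toral cell with $e_j\le i$ has $k_j\ge k\ge1$ and has its core in a finite family $\cP$. For a cover $Y\to X$ of degree $d$, put
\[
\Delta=d\,\bigl(\eps(Y,\cP,m)+m^{-k}\bigr).
\]
Then $H_i(Y;\Z)$ is generated by at most $C\Delta$ elements, and $\log|\tors H_i(Y;\Z)|\le C\Delta\log m$.
\end{proposition}

\begin{proof}
Let $Z_Y$ be the pullback of $Y$ to $Z$. As a graded group, $C_*(Z_Y)$ is the direct sum over $j$ of the cubical chains of the induced cover of $(S^1)^{k_j}$, shifted up by $e_j$. Its differential is $\partial=\partial_0+\delta$, where $\partial_0$ is the cubical differential of each summand and $\delta$ strictly lowers $j$. Since $Z$ is finite, $\|\partial\|\le C$.

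Define $s$ on each component $\R^{k_j}/\Lambda$ of these covers of tori as follows. If $e_j\le i$ and $\Lambda$ has no nonzero vector of norm less than $m$, use Lemma~\ref{l:torus}. Otherwise put $s=0$. The summands with $e_j>i$ vanish in degree $i$. For each other $j$, the components with $s=0$ account for at most $\eps d$ sheets. Hence $\Phi_0=1-\partial_0s-s\partial_0$ has rank at most $C\Delta$ in degree $i$.

The chain map $\Phi=1-\partial s-s\partial$ is homotopic to the identity. It equals $\Phi_0+\Theta$, where $\Theta=-\delta s-s\delta$ strictly lowers $j$. If $Z$ has $l$ toral cells, then $\Theta^l=0$, and so
\[
\Phi^l=\Phi^l-\Theta^l=\sum_{a=0}^{l-1}\Theta^a\,\Phi_0\,\Phi^{l-1-a}.
\]
Thus $\Phi^l$ is homotopic to the identity, has norm at most $m^C$, and has rank at most $C\Delta$ in degree $i$.

Fix a cellular map $f:X^{(i)}\to Z$ with $gf$ homotopic to the inclusion. It lifts to a map $\hat f:Y^{(i)}\to Z_Y$ whose composition with $Z_Y\to Y$ is homotopic to the inclusion, and $\|\hat f_\#\|\le C$. Put
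\[
\alpha=\Phi^l\hat f_\#:C_i(Y)\to C_i(Z_Y).
\]
If $z$ is a cycle and $\alpha z=0$, then $\hat f_\#z$ bounds in $Z_Y$, and therefore $z$ bounds in $Y$. Consequently $\alpha$ induces an injection
\[
H_i(Y;\Z)\hookrightarrow\alpha C_i(Y)/\Gamma\subset C_i(Z_Y)/\Gamma,\qquad\Gamma=\alpha\,\partial C_{i+1}(Y).
\]
The group $\alpha C_i(Y)$ is free abelian of rank at most $C\Delta$. This gives the bound on generators.

The lattice $\Gamma$ has some rank $b\le C\Delta$, and it is spanned by integer vectors of Euclidean length at most $m^C$. The order of the torsion of $C_i(Z_Y)/\Gamma$ is the greatest common divisor of the $b\times b$ minors of the matrix of these vectors. By Hadamard's inequality it is at most $m^{Cb}$. (This last estimate is the one attributed to Gabber in \cite{ABFG}.)
\end{proof}

\section{Morse theory in logarithmic coordinates}\label{s:morse}

\paragraph{Statements of the main theorems}
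We keep the notation of Section~\ref{s:arr} and write $e(\ )$ for the Euler characteristic.

\begin{theorem}\label{t:main}
Let $X$ be a smooth connected affine variety of dimension $n$, and let $1\le k\le n$. If $k\ge2$, assume that $X$ has a finite morphism to a complex torus $(\C^*)^N$. Put $\cP=\cP_k$. There is a constant $C$ such that, for every cover $Y\to X$ of finite degree $d$, every $m\ge2$ and every $i\le n-k$:
\begin{enumerate}[\upshape(i)]
\item $H_i(Y;\Z)$ is generated by at most $Cd\,\bigl(\eps(Y,\cP,m)+m^{-k}\bigr)$ elements;
\item $\log|\tors H_i(Y;\Z)|\le Cd\,\bigl(\eps(Y,\cP,m)+m^{-k}\bigr)\log m$.
\end{enumerate}
When $X=\cR$, the same is true with $\cP=\{P_G\mid\dim G\ge k\}$.
\end{theorem}

\begin{corollary}\label{c:growth}
Let $X$ be a smooth connected affine variety of dimension $n$, and let $Y_\nu\to X$ be covers of finite degrees $d_\nu$. Suppose that, for each meridian $\gamma$ and each $a\ge1$, the proportion of the fiber fixed by $\gamma^a$ tends to $0$. Then for every field $\F$ and every $i$,
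\[
\lim_\nu\frac{b_i(Y_\nu;\F)}{d_\nu}=\begin{cases}|e(X)|&i=n,\\0&i\ne n,\end{cases}
\qquad\quad
\lim_\nu\frac{\log|\tors H_i(Y_\nu;\Z)|}{d_\nu}=0 .
\]
\end{corollary}

The hypothesis holds for any descending chain of normal subgroups of finite index whose intersection contains no positive power of a meridian. For very affine $X$, this includes every such chain whose intersection lies in the commutator subgroup, and in particular every residual chain.

\begin{theorem}\label{t:cells}
The complement $\cR$ of any toric arrangement is homotopy equivalent to a toral complex whose toral cells are as follows: for each layer $G$ there are $\mu_G$ of type $(\dim G,\rk G)$, each with core $P_G$. Hence a finite cover of $\cR$ is homotopy equivalent to a CW complex with
\[
\sum_G\mu_G\,o_G\binom{\dim G}{i-\rk G}
\]
cells of dimension $i$, where $o_G$ is the number of $P_G$-orbits in the fiber. In particular, $\cR$ is minimal.
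\end{theorem}

\begin{theorem}\label{t:local}
Suppose the toric arrangement is essential. Put $\pi=\pi_1(\cR)$, and let $A$ be a left $\Z\pi$-module.
\begin{enumerate}[\upshape(i)]
\item If $A$ is a finite dimensional representation over a field, then
\[
\dim H^i(\cR;A)\le\sum_G\mu_G\dim H^{i-\rk G}(P_G;A).
\]
\item If $\gamma_G-1$ is invertible on $A$ for each one-dimensional layer $G$, then $H^i(\cR;A)=0$ for $i\ne n$. Moreover, $H^n(\cR;A)$ has a filtration with $|e(\cR)|$ quotients, each isomorphic to $A$.
\item Let $Q$ be a quotient of $\pi$ into which every $P_G$ injects, such as $\pi$, $H_1(\cR)$ or $\pi_1(T)$. Then $H^i(\cR;\Z Q)=0$ for $i\ne n$. The right $\Z Q$-module $H^n(\cR;\Z Q)$ has a filtration whose quotients are the permutation modules $\Z[P_G\backslash Q]$, each layer $G$ contributing $\mu_G$ of them. In particular it is free abelian.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:sharp}
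The exponent in Theorem~\ref{t:main}(i) cannot be improved for any essential toric arrangement. Let $Y$ be the preimage of $\cR$ under the $m$-th power map of $T$. Then $d=m^n$, and $\eps=0$ for the groups $P_G$. The space $Y$ is again a toric arrangement complement, with $m^{\rk G}=o_G$ layers over each $G$. By \eqref{e:betti}, the cell count in Theorem~\ref{t:cells} equals $b_i(Y)$. Since there are layers of every rank, $b_{n-k}(Y)\ge m^{n-k}=d/m^k$.

For the families $\cP_k$, take $X=(\C-\{0,1\})^n\subset(\mathbb P^1)^n$ and $m$ odd. In each factor take the cyclic cover that sends the three meridians to $1,1,-2\in\Z/m$. Its first Betti number is $m+1$. The product of these covers has $\eps=0$ and $b_{n-k}\ge d/m^k$. We do not know whether the factor $\log m$ in (ii) is necessary.
\end{remark}

The general case of Theorem~\ref{t:main} rests on the following Lefschetz theorem.

\begin{proposition}\label{p:lef}
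For $X$ and $k$ as in Theorem~\ref{t:main}, every map to $X$ from a CW complex of dimension at most $n-k$ is homotopic to a map into $U_k$.
\end{proposition}

\paragraph{Proof of Proposition~\ref{p:lef}}
It suffices to obtain $X$, up to homotopy, from a subset of $U_k$ by attaching cells of dimension at least $n-k+1$.

Let $\psi$ be the squared distance from a generic point in an affine embedding of $X$. It is a proper, strictly plurisubharmonic Morse function whose indices are at most $n$ \cite{AF}. If $k=1$, then $X-U_1$ is compact, so $\{\psi\ge r\}\subset U_1$ for a large regular value $r$. The indices of $-\psi$ are at least $n$, which settles this case. From now on we use the finite morphism $t$.

\smallskip\noindent\emph{Step 1: the function.}
Choose a linear map $\lambda:\R^N\to\R^k$ whose restriction to each of the finitely many spaces $V_x$ is injective or surjective. A generic $\lambda$ has this property. Put $h=\lambda\circ\Log\circ\,t:X\to\R^k$.

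The set $\ol X-\ol U_k$ is compact, and $\dim V_x<k$ at each of its points. By \eqref{e:log}, $h(X-U_k)$ lies within bounded distance of a finite union of proper subspaces of $\R^k$. Choose $c_0\in\R^k$ at distance more than $2$ from $h(X-U_k)$, and put $\rho=|h-c_0|$. Then $\{\rho\le2\}\subset U_k$.

\smallskip\noindent\emph{Step 2: behavior at infinity.}
Fix a Hermitian metric on the logarithmic tangent bundle of $(\ol X,D)$. It restricts to a complete metric on $X$. We claim that, outside a compact subset of $X$, the norm $|d\rho|$ has a positive lower bound on $\{\rho\ge1\}$.

For $a\in\R^k$, let $\omega_a$ be the real linear combination of the forms $dt_1/t_1,\dots,dt_N/t_N$ with $\re\omega_a=d\langle a,h\rangle$ given by the coefficients of $\langle a,\lambda(\cdot)\rangle$. It is a holomorphic section of $\Omega^1_{\ol X}(\log D)$, with residue $\langle a,\lambda u_j\rangle$ along $D_j$. At a point where $\rho>0$ we have $d\rho=\re\omega_a$ for $a=(h-c_0)/\rho$.

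If the claim fails, there are points $x_\nu\to x\in D$ such that the unit vectors $(h(x_\nu)-c_0)/\rho(x_\nu)$ converge to a vector $a$ with $\omega_a(x)=0$. Taking residues gives $a\perp\lambda V_x$. So $\lambda|_{V_x}$ is not surjective, and hence it is injective. By \eqref{e:log}, $\Log t(x_\nu)=w_\nu+O(1)$ with $w_\nu\in V_x$, and $|w_\nu|\to\infty$ because $t$ is proper. Thus $h(x_\nu)-c_0=\lambda w_\nu+O(1)$ with $|\lambda w_\nu|\to\infty$. It follows that $a\in\lambda V_x$, a contradiction.

\smallskip\noindent\emph{Step 3: the indices.}
The components of $h$ are pluriharmonic, and the Hessian of $y\mapsto|y-c_0|$ annihilates $y-c_0$. So, where $\rho>0$, the Levi form of $\rho$ vanishes on the complex subspace
\[
\{v\mid\partial h(v)\in\C\,(h-c_0)\},
\]
which has dimension at least $q=n-k+1$.

Choose a regular value $r\in(1,2)$ of $\rho$. By Step 2, the critical set of $\rho$ in $\{\rho\ge r\}$ is compact. Let $\theta$ be a smooth function with compact support in $\{\rho>r\}$, equal to $1$ near that critical set. For small $\tau>0$, all critical points of $\rho-\tau\theta\psi$ in $\{\rho\ge r\}$ lie in the interior of $\{\theta=1\}$. There the Levi form is negative definite on some complex $q$-dimensional subspace. A further small perturbation with compact support gives a function $\rho'$ that is Morse on $\{\rho\ge r\}$, has this Levi form property at each critical point there, and satisfies $\{\rho'\le r\}=\{\rho\le r\}$.

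Let $\mathcal H$ be the Hessian of $\rho'$ at such a critical point, and $E$ the complex $q$-dimensional subspace. Then $\mathcal H(v,v)+\mathcal H(\sqrt{-1}\,v,\sqrt{-1}\,v)<0$ for $0\ne v\in E$. A real subspace $E_+\subset E$ on which $\mathcal H\ge0$ therefore meets $\sqrt{-1}\,E_+$ trivially, so $\dim_\R E_+\le q$. Since $\dim_\R E=2q$, the index is at least $q$.

The metric is complete, $\rho'$ has finitely many critical points in $\{\rho'\ge r\}$, and $|d\rho'|$ is bounded below there outside a compact set. Morse theory under the Palais--Smale condition \cite{Pa} now shows that $X$ is obtained from $\{\rho\le r\}\subset U_k$ by attaching cells of dimension at least $q$. \qed

\paragraph{Proof of Theorem~\ref{t:cells}}
On $T$ put $\rho(t)=|\Log t-c|^2$ and $W_r=\{\rho<r^2\}$. The function $\rho$ is proper. Call a vector field \emph{admissible} if it is tangent to all the hypertori. Admissible fields can be patched by partitions of unity, and their flows preserve $\cR$.

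Let $p$ be a point that lies on no $C_G$, and let $G$ be the smallest layer through $p$. The translation invariant field in the direction $x_G-\Log p\in L_G$ is admissible near $p$. The derivative of $\rho$ along it at $p$ is $-2|x_G-\Log p|^2<0$.

If $r$ is the least positive value among the $r_G$, then $W_r$ meets no hypertorus, and it retracts onto $C_T$. This is the toral cell for $G=T$. Now let $r>0$ be any of the values $r_G$, and let $r'$ be the next one, or $\infty$ if there is none. We show that $W_{r'}\cap\cR$ is obtained from $W_r\cap\cR$ by attaching the toral cells of the layers with $r_G=r$.

By condition (i) on $c$, these layers are parallel and hence disjoint. Let $O$ be the union of their neighborhoods $O_G$, chosen with disjoint closures contained in $W_{r''}$ for some $r''\in(r,r')$. In the coordinates on $O_G$,
\begin{equation}\label{e:rho}
\rho=r^2+2\re\ell_G(z)+|y|^2+|\re z|^2 .
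\end{equation}

\smallskip\noindent\emph{Step 1: $(W_r\cup O)\cap\cR\to W_{r'}\cap\cR$ is a homotopy equivalence.}
Let $\eta$ be the inward radial field in the variables $(y,z)$, defined near $\ol O$. It is admissible. By \eqref{e:rho},
\[
\eta\rho=-(\rho-r^2)-|y|^2-|\re z|^2,
\]
which is at most $0$ wherever $\rho\ge r^2$. The compact set $\Omega=\{r^2\le\rho\le r''^2\}-O$ meets no $C_G$. So near each point of $\Omega$ there is an admissible field that strictly decreases $\rho$. At a point of $\Omega\cap\partial O$, add a small positive multiple of that field to $\eta$. The sum strictly decreases $\rho$ and points into $O$. Patching gives a compactly supported admissible field $\xi$ with $\xi\rho<0$ on $\Omega$, which points into $O$ along $\Omega\cap\partial O$.

The forward flow of $\xi$ preserves $W_{r''}$. It also preserves $W_r\cup O$, because for a short time the backward trajectory from a point of $\Omega$ has $\rho>r^2$ and lies outside $O$. Since $\xi\rho$ is bounded away from $0$ on $\Omega$, the flow carries $W_{r''}$ into $W_r\cup O$ in bounded time. Hence $(W_r\cup O)\cap\cR\to W_{r''}\cap\cR$ is a homotopy equivalence. Letting $r''$ increase to $r'$ proves the assertion.

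\smallskip\noindent\emph{Step 2: the local contribution.}
By \eqref{e:tube} and \eqref{e:rho}, the pair $(O_G\cap\cR,\,O_G\cap W_r\cap\cR)$ is the product of $K_G$ with a pair of subsets of the cone $L_G\times M_G$. The first subset meets each open ray of the cone in an initial interval. The second meets a ray in an initial interval if $\re\ell_G<0$ on that ray, and misses it otherwise. Radial rescaling therefore gives an equivalence of pairs
\[
(O_G\cap\cR,\,O_G\cap W_r\cap\cR)\simeq K_G\times\bigl(M_G,\,M_G\cap\{\re\ell_G<0\}\bigr).
\]
Scalar multiplication identifies $M_G\cap\{\re\ell_G<0\}$ with the product of $M_G\cap\{\ell_G=-1\}$ and a half-plane. By condition (ii) on $c$, the space $O_G\cap\cR$ is thus obtained from $O_G\cap W_r\cap\cR$, up to homotopy, by attaching $\mu_G$ copies of $K_G\times D^{\rk G}$. Each has core $P_G$.

The union of the two open sets $W_r\cap\cR$ and $O\cap\cR$ is their homotopy pushout. So the first assertion of the theorem follows by induction on $r$.

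In a finite cover, a toral cell with core $P_G$ is covered by $o_G$ products of a torus of dimension $\dim G$ with $D^{\rk G}$. Giving each of these tori its standard cell structure, with $2^{\dim G}$ cells, yields the stated count. For the trivial cover this count is $b_i(\cR)$, by \eqref{e:betti}. \qed

\paragraph{Proofs of the vanishing results}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Replace $X$ by a homotopy equivalent finite CW complex. By Proposition~\ref{p:lef} and Lemma~\ref{l:nerve}, its $(n-k)$-skeleton factors up to homotopy through a toral complex whose toral cells have types $(k,e)$ and cores in $\cP_k$. Now apply Proposition~\ref{p:count}.

For the last statement, apply that proposition to the toral complex of Theorem~\ref{t:cells}. A toral cell with $\rk G\le i\le n-k$ has $\dim G\ge k$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:growth}]
For fixed $m$, the hypothesis gives $\eps(Y_\nu,\cP_1,m)\to0$. By the universal coefficient theorem, $b_i(Y_\nu;\F)$ is at most the sum of the numbers of generators of $H_i(Y_\nu;\Z)$ and $H_{i-1}(Y_\nu;\Z)$. Theorem~\ref{t:main} with $k=1$ therefore bounds both upper limits by $C(\log m)/m$ when $i<n$. Let $m\to\infty$.

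Each $Y_\nu$ has the homotopy type of an $n$-dimensional complex \cite{AF}. So its homology is torsion-free in degree $n$ and vanishes above that degree. The limit for $b_n$ follows from $e(Y_\nu)=d_\nu\,e(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Use the filtration from Theorem~\ref{t:cells}. By \eqref{e:rel}, a toral cell belonging to $G$ has relative cohomology $H^{i-\rk G}(P_G;A)$ in degree $i$. The long exact sequences of the pairs $(Z_j,Z_{j-1})$ give (i). They also show that, if all these relative groups vanish for $i\ne n$, then $H^*(\cR;A)$ is concentrated in degree $n$ and is filtered with the relative groups as quotients.

For (ii), suppose $\dim G\ge1$. By Lemma~\ref{l:nest}, $P_G$ contains an element $\gamma$ with $\gamma-1$ invertible on $A$. Since $P_G$ is abelian, $\gamma-1$ induces a map on $H^*(P_G;A)$ that is both invertible and zero. Hence $H^*(P_G;A)=0$. The remaining toral cells are ordinary $n$-cells, each contributing one copy of $A$. They are the only toral cells that contribute to the Euler characteristic, so there are $|e(\cR)|$ of them.

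For (iii), $\Z Q$ is a free $\Z P_G$-module. So $H^*(P_G;\Z Q)$ is concentrated in degree $\dim G$, where it equals the module of coinvariants $\Z[P_G\backslash Q]$.
\end{proof}

\begin{remark}
In rank one, Theorem~\ref{t:local}(ii) can be made explicit. Choose $w\in\R^n$ orthogonal to none of the lines $L_G$ with $\dim G=1$. Let $v_G$ be the primitive integer vector in $L_G$ with $\langle w,v_G\rangle>0$, and take $c$ near a large multiple of $w$. Then $x_G$ lies far out on $\Log G$ in the direction $v_G$. So $\chi_H-a_H$ winds $\max(0,\langle\chi_H,v_G\rangle)$ times along the loop $\gamma_G$, oriented by $v_G$. Hence the local system of the multivalued function $t^\alpha\prod_H(\chi_H-a_H)^{s_H}$ has cohomology only in degree $n$, of dimension $|e(\cR)|$, provided that
\[
\langle\alpha,v_G\rangle+\sum_Hs_H\max\bigl(0,\langle\chi_H,v_G\rangle\bigr)\notin\Z
\]
for every one-dimensional layer $G$. Parallel layers give the same condition, and any or all of the $s_H$ may be integers.
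\end{remark}

\end{document}
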